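\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Gone}{\Gamma_{\cO}^1}
\newcommand{\Gp}{\Gamma_{\cO}^+}
\newcommand{\B}[1]{\mathbf{#1}}

\title{\bf Arithmetic Fuchsian Surface Groups of Genus Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that exactly 185 commensurability classes contain a derived arithmetic Fuchsian group of signature $(3;-)$, and we list them. The largest degree of a number field in the list is 6, and 6 remains an upper bound in every genus up to 8. We then pass from commensurability to conjugacy, in arbitrary genus and without assuming that the groups are derived. We give an exact formula for the number of arithmetic surface groups of genus $g$ in each commensurability class, and we find the asymptotic size of the total, including the constant. All but an exponentially small proportion of these groups are derived from a single quaternion algebra.
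\end{abstract}

\section{Introduction}

For each $g\ge 2$, only finitely many Riemann surfaces of genus $g$ are arithmetic (\cite{B}, \cite{T2}), and one would like to know which they are. In genus two, Macasieb \cite{M} listed the commensurability classes of the derived groups and showed that their fields have degree at most 5. Maclachlan and Rosenberger \cite{MR} then found the commensurability classes of all arithmetic surface groups of genus two, and Voight \cite{V2} enumerated the Shimura curves of genus at most two. For general $g$, the best result we know of is due to Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS}: the number $a(g)$ of arithmetic Riemann surfaces of genus $g$ satisfies $\log a(g)\sim 2g\log g$.

Our first main result, Theorem \ref{list}, extends Macasieb's classification to genus three. There are 185 commensurability classes, defined over 33 fields, and the 110 classes that occur in genus two form a sublist. We also extend her degree bound. The largest degree of the field of a derived surface group of genus $g$ is exactly 6 for $3\le g\le 7$, and at most 6 for $g=8$ (Theorem \ref{degree}). Sections \ref{sec:degree} and \ref{sec:class} contain the proofs. They follow the strategy of \cite{M}, but a divisibility criterion removes the need to compute signatures.

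Section \ref{sec:conj} contains our second main result, which concerns conjugacy classes of arithmetic surface groups, derived or not, in every genus. The difficulty is that such a group may lie in many maximal groups. Theorem \ref{exact} corrects for this exactly, and expresses the number of surfaces in a commensurability class as a finite alternating sum of numbers that depend only on signatures. Theorem \ref{asymp} then gives
\[
a(g)=\frac{1}{2\pi\sqrt{42}\,(g-1)}\left(\frac{84(g-1)}{e}\right)^{2g-2}\bigl(1+O(1/g)\bigr),
\]
where \cite{BGLS} determines $a(g)$ up to a factor $g^{o(g)}$. The same formula counts the derived surfaces. We also obtain an asymptotic formula for the derived surfaces in each class, and show that the proportion of arithmetic surfaces that do not cover the $(2,3,7)$ orbifold is asymptotic to $\sqrt{7/2}\,(4/7)^{2g-2}$.

The action on Bruhat--Tits trees used here goes back to Borel \cite{B}. Girondo, Torres-Teigell and Wolfart \cite{GTW} used it to study surface groups lying in several conjugates of a triangle group. Our use of characters follows \cite{LS}, \cite{MS} and \cite{G}, and two uniform estimates from \cite{BGLS} are essential. We give explicit lists only for derived groups of genus at most three; beyond that range our results count the groups without listing them. The last section contains examples.

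\section{Preliminaries}

\subsection{Fuchsian Groups}

All Fuchsian groups here are cocompact, and conjugacy means conjugacy in $PSL_2(\R)$ unless another group is named. A \emph{surface group of genus $g$} is a Fuchsian group of signature $(g;-)$. Conjugacy classes of these groups correspond to isomorphism classes of Riemann surfaces of genus $g$. For $\Lambda$ of signature $(h;m_1,\dots,m_r)$, put
\[
\mu(\Lambda)=\frac{\operatorname{area}(\mathbf H^2/\Lambda)}{2\pi}=2h-2+\sum_{j=1}^r\Bigl(1-\frac1{m_j}\Bigr),\qquad \lambda(\Lambda)=\operatorname{lcm}(m_1,\dots,m_r).
\]

\begin{lemma}\label{eek}
The group $\Lambda$ contains a surface group of genus $g$ if and only if $M=(2g-2)/\mu(\Lambda)$ is an integer divisible by $\lambda(\Lambda)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\Lambda)$. Say that $\Lambda$ has odd type if $\lambda$ is even and $\lambda/m_j$ is odd for an odd number of $j$. By \cite{EEK}, there is a torsion-free subgroup of index $M$ if and only if $\lambda\mid M$ and, in the case of odd type, $2\lambda\mid M$. If $\lambda\mid M$, then $M\mu(\Lambda)$ is an integer congruent to $\sum_j(M-M/m_j)$ modulo 2. This sum is odd exactly when $\Lambda$ has odd type and $M/\lambda$ is odd. So the extra condition says that $M\mu(\Lambda)$ is even.
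\end{proof}

\subsection{Arithmetic and Derived Arithmetic Fuchsian Groups}

The facts in this subsection can be found in \cite{B} and \cite{MRe}. Let $k\subset\R$ be a totally real field with degree $n$, ring of integers $R$ and discriminant $d_k$. Let $A$ be a quaternion division algebra over $k$ that is split at the given real place and ramified at the other real places. It is determined by the product $\fD$ of its ramified primes. Writing $\omega$ for the number of prime factors, we have $\omega(\fD)\equiv n-1 \pmod 2$, and every such squarefree ideal occurs, except $\fD=1$ when $k=\Q$.

Let $A^+$ be the group of elements of totally positive reduced norm, and regard $G=A^+/k^*$ as a subgroup of $PSL_2(\R)$. For an order $\cO$, let $\Gone<G$ be the image of its elements of norm 1, and let $\Gp$ be its stabilizer in $G$ under conjugation. A Fuchsian group is \emph{arithmetic} if a conjugate of it is commensurable with some $\Gone$. It is \emph{derived} if a conjugate of it lies in some $\Gone$ with $\cO$ maximal.

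Commensurability classes, taken up to conjugacy, correspond bijectively to the pairs $(k,\fD)$, with $k$ regarded as a subfield of $\R$. The commensurator of $\Gone$ is $G$. There are finitely many conjugacy classes of arithmetic groups of bounded area. From now on $\cO$ is maximal. Then
\begin{equation}\label{area}
\mu(\Gone)=\mu_k\,\Phi(\fD),\qquad \Phi(\fD)=\prod_{\fp\mid\fD}(N\fp-1),\qquad
\mu_k=\frac{4\,d_k^{3/2}\zeta_k(2)}{(4\pi^2)^n}=2^{2-n}|\zeta_k(-1)|.
\end{equation}
The signature of $\Gone$ does not depend on $\cO$ (\cite[\S2]{V2}).

\subsection{Conjugacy Classes of Maximal Orders}

Let $k_+^*$ be the group of totally positive elements of $k$, and consider the map
\[
\varphi:k_+^*/k^{*2}\longrightarrow\bigoplus_{\fp\nmid\fD}\Z/2\Z
\]
given by the valuations. By the norm theorem and strong approximation, the reduced norm identifies $\Gp/\Gone$ with $\ker\varphi$, and the $G$-conjugacy classes of maximal orders with $\operatorname{coker}\varphi$ (cf.\ \cite{B}, \cite[Ch.\ 11]{MRe}).

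\begin{lemma}\label{mass}
As $\cO$ runs over the $G$-conjugacy classes of maximal orders, $\sum_{\cO}[\Gp:\Gone]^{-1}=2^{-\omega(\fD)}$.
\end{lemma}

\begin{proof}
The sum equals $|\operatorname{coker}\varphi|/|\ker\varphi|$. The map $k^*/k^{*2}\to\bigoplus_{\fp}\Z/2\Z$, taken over all primes, has cokernel $\mathrm{Cl}(k)/2\mathrm{Cl}(k)$ and a kernel of order $|R^*/R^{*2}|\,|\mathrm{Cl}(k)[2]|$. For this map the ratio is therefore $2^{-n}$. Restricting to a subgroup of index $2^n$ multiplies the ratio by $2^n$, and omitting $\omega(\fD)$ coordinates divides it by $2^{\omega(\fD)}$.
\end{proof}

\subsection{Torsion}

For a rational prime $p$, let $e_p\ge 0$ be the largest integer with $\cos(\pi/p^{e_p})\in k$, and put $\lambda_k=\prod_p p^{e_p}$. Note that $6\mid\lambda_k$. Let $K_2=k(i)$, and for odd $p\mid\lambda_k$ let $K_p=k(\zeta_p)$. These are quadratic extensions of $k$. A prime $\fp\nmid p$ splits in $K_p$ if and only if
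\begin{equation}\label{split}
N\fp\equiv1\pmod p\quad(p\text{ odd}),\qquad\qquad N\fp\equiv1\pmod 4\quad(p=2).
\end{equation}
Define $\lambda(\fD)$ to be the product of the $p^{e_p}$ over those $p\mid\lambda_k$ for which no prime of $\fD$ splits in $K_p$.

\begin{proposition}\label{crit}
The class $(k,\fD)$ contains a derived surface group of genus $g$ if and only if $\nu=(2g-2)/\mu_k$ is an integer divisible by $\lambda(\fD)\Phi(\fD)$.
\end{proposition}

\begin{proof}
The group $\Gone$ has an element of order $m$ if and only if $\cos(\pi/m)\in k$ and no prime of $\fD$ splits in $k(\zeta_{2m})$ (\cite[Ch.\ 12]{MRe}, \cite[\S2.4]{M}). For $m=p^e$ with $1\le e\le e_p$, this extension is $K_p$. Hence $\lambda(\Gone)=\lambda(\fD)$, and the result follows from Lemma \ref{eek} and (\ref{area}).
\end{proof}

\section{Bounds on the Degree of the Number Field}\label{sec:degree}

The integer $\nu$ can be small only when 2 or 3 ramifies in $k$.

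\begin{lemma}\label{small}
Suppose that $(k,\fD)$ contains a derived surface group of genus $g$, and let $\nu=(2g-2)/\mu_k$. If $3\nmid\nu$, then $3\mid d_k$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $\nu\ge6$;
\item[(b)] $\nu=4$, $3\mid d_k$, and $k$ has a prime of norm 3;
\item[(c)] $\nu=3$, $4\mid d_k$, and $k$ has a prime of norm 2 or 4;
\item[(d)] $\nu=2$, $12\mid d_k$, and $k$ has primes of norms 2 and 3.
\end{enumerate}
In these cases $\nu\zeta_k(2)$ exceeds $6$, $9/2$, $16/5$ and $3$, respectively.
\end{lemma}

\begin{proof}
If $3\nmid\nu$, then $3\nmid\lambda(\fD)$, so some $\fp\mid\fD$ splits in $K_3$. Since $N\fp-1$ divides $\nu$, (\ref{split}) forces $\fp\mid3$. Then $\zeta_3\in k_\fp$, so $3\mid d_k$. Also $N\fp-1$ is even, so $\nu$ is even. This excludes $\nu=1,5$ and gives (b) when $\nu=4$.

If $\nu=3$, the same argument gives a prime $\fp\mid\fD$ above 2 with $i\in k_\fp$ and $N\fp-1\mid3$. Then $d_k$ is even, hence divisible by 4, and (c) holds.

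If $\nu=2$, then $\fD$ has a prime of norm 3, its other primes have norm 2, and $\lambda(\fD)=1$. So some prime of $\fD$ splits in $K_2$, and by (\ref{split}) it has norm 2. This gives (d). The last statement follows from the Euler product.
\end{proof}

\begin{theorem}\label{degree}
A derived surface group of genus $g\le8$ is defined over a field of degree at most 6. Degree 6 occurs for each $g$ with $3\le g\le7$.
\end{theorem}

\begin{proof}
Put $b_k=4d_k^{3/2}/(4\pi^2)^n$, so that $14\ge 2g-2=\nu\zeta_k(2)\,b_k$. Lemma \ref{small} gives $b_k<14/3$. We use the following data from \cite{V1}. The smallest totally real discriminants in degrees 7, 8 and 9 are $20134393$, $282300416$ and $9685993193$. The root discriminant exceeds $12.985$ for $n=10$ and $14.083$ for $n\ge11$. Therefore $b_k>16$ for $n\ge9$, and $b_k>2.41$ for $n=7,8$.

It remains to exclude $n=7,8$. Case (a) of Lemma \ref{small} is impossible, because $6\cdot2.41>14$. In degree 7, the inequality $b_k<14/3$ gives $d_k<3.13\cdot10^7$, which leaves
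\[
20134393,\quad25367689,\quad28118369,\quad30653489,\quad31056073 .
\]
These are prime to 6, so cases (b)--(d) fail. In degree 8 it gives $d_k<3.62\cdot10^8$, which leaves $309593125$, $282300416$ and $324000000$. The first is prime to 6. The other two fields are defined by
\[
x^8-4x^7+14x^5-8x^4-12x^3+7x^2+2x-1\qquad\text{and}\qquad x^8-7x^6+14x^4-8x^2+1 .
\]
Modulo 2 these become $(x^4+x+1)^2$ and $(x^4+x^3+1)^2$, so neither field has a prime of norm 2 or 4. Finally, $3\nmid282300416$, and the second polynomial has no root modulo 3. So (b)--(d) fail again. Groups of degree 6 are exhibited in Example \ref{sextic}.
\end{proof}

\section{Classification by Commensurability Class}\label{sec:class}

We now take $g=3$, so that $\nu=4/\mu_k$. We first find the possible fields, and then the possible ramification sets over each of them.

\begin{lemma}\label{fields}
If $(k,\fD)$ contains a derived surface group of genus three, then $k$ is one of the fields in Table \ref{main}.
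\end{lemma}

\begin{proof}
By Theorem \ref{degree} we have $n\le6$, and by (\ref{area}) we have $d_k^{3/2}=(4\pi^2)^n/(\nu\zeta_k(2))$. The cases of Lemma \ref{small} give the following upper bounds on $d_k$.
\[
\begin{array}{l||r|r|r|r|r}
 & n=2&n=3&n=4&n=5&n=6\\\hline\hline
\text{(a)}&40&472&5480&63500&736000\\
\text{(b)}\ \ 3\mid d_k&49&571&6630&76900&892000\\
\text{(c)}\ \ 4\mid d_k&61&717&8330&96500&1119000\\
\text{(d)}\ \ 12\mid d_k&64&749&8690&101000&1168000
\end{array}
\]
All totally real fields in this range are known \cite{V1}. Those satisfying one of the four conditions are determined by their discriminants and appear in Table \ref{values}, together with $\mu_k$. The denominator of $\mu_k$ divides $\lambda_k$ (\cite[\S3]{V2}), so each value is determined by an initial part of the Euler product in (\ref{area}); Example \ref{sextic} shows such a computation.

We discard the fields for which $4/\mu_k$ is not an integer. We also discard $d_k=29$, $361$, $469$, $2225$, $2624$, $4205$ and $592661$, where neither $\nu$ nor $d_k$ is divisible by 3. The fields of Table \ref{main} remain.
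\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c||p{0.85\textwidth}}
$n$ & pairs $(d_k,\mu_k)$\\\hline\hline
1 & $(1,\frac16)$\\\hline
2 & $(5,\frac1{30})$, $(8,\frac1{12})$, $(12,\frac16)$, $(13,\frac16)$, $(17,\frac13)$, $(21,\frac13)$, $(24,\frac12)$, $(28,\frac23)$, $(29,\frac12)$, $(33,1)$, $(37,\frac56)$, $(40,\frac76)$, $(44,\frac76)$, $(56,\frac53)$, $(60,2)$\\\hline
3 & $(49,\frac1{42})$, $(81,\frac1{18})$, $(148,\frac16)$, $(169,\frac16)$, $(229,\frac13)$, $(257,\frac13)$, $(316,\frac23)$, $(321,\frac12)$, $(361,\frac12)$, $(404,\frac56)$, $(469,1)$, $(564,\frac32)$, $(568,\frac53)$\\\hline
4 & $(725,\frac1{30})$, $(1125,\frac1{15})$, $(1600,\frac7{60})$, $(1957,\frac16)$, $(2000,\frac16)$, $(2048,\frac5{24})$, $(2225,\frac15)$, $(2304,\frac14)$, $(2525,\frac7{30})$, $(2624,\frac14)$, $(2777,\frac13)$, $(3600,\frac25)$, $(3981,\frac12)$, $(4205,\frac12)$, $(4225,\frac8{15})$, $(4352,\frac23)$, $(4400,\frac{17}{30})$, $(4525,\frac{17}{30})$, $(4752,\frac23)$, $(4913,\frac23)$, $(5125,\frac23)$, $(5225,\frac{11}{15})$, $(5744,\frac56)$, $(6224,\frac76)$, $(7056,\frac43)$, $(7168,\frac{17}{12})$, $(7232,\frac{11}6)$, $(7488,\frac32)$, $(7600,\frac{37}{30})$, $(8000,\frac{41}{30})$, $(8112,\frac32)$\\\hline
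5 & $(14641,\frac5{66})$, $(24217,\frac16)$, $(36497,\frac13)$, $(38569,\frac13)$\\\hline
6 & $(300125,\frac{37}{210})$, $(371293,\frac{19}{78})$, $(434581,\frac{13}{42})$, $(453789,\frac13)$, $(485125,\frac{11}{30})$, $(592661,\frac12)$, $(703493,\frac9{14})$, $(722000,\frac7{10})$, $(810448,\frac56)$, $(820125,\frac{73}{90})$, $(1075648,\frac{26}{21})$, $(1081856,\frac54)$
\end{tabular}
\caption{The candidate fields in genus three}\label{values}
\end{table}

In Table \ref{main}, a prime is represented by its norm, and $q^{(j)}$ stands for $j$ primes of norm $q$. A star marks a prime that lies above some $p\mid\lambda_k$ and splits in $K_p$. In the column for $\fD$, a product of norms stands for every product of distinct primes with those norms, and 1 is the unit ideal.

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||r|r|r|l|l|r}
$n$&$d_k$&$\nu$&$\lambda_k$&primes with $N\fp-1\mid\nu$&$\fD$&$c$\\\hline\hline
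1&1&24&6&$2,3,5,7,13$&$\B{2{\cdot}3},\ \B{2{\cdot}5},\ \B{2{\cdot}7},\ \B{2{\cdot}13},\ 3{\cdot}5,\ 3{\cdot}7,\ 3{\cdot}13,\ 5{\cdot}7$&8\\\hline
2&5&120&30&$4,5,9,11^{(2)},31^{(2)},41^{(2)},61^{(2)}$&$\B4,\ \B5,\ 9,\ \B{11},\ \B{31},\ 41,\ \B{61},\ 4{\cdot}5{\cdot}11$&13\\
&8&48&12&$2,7^{(2)},9,17^{(2)},25$&$\B2,\ \B7,\ \B9,\ 17,\ \B{25},\ 2{\cdot}7{\cdot}9$&9\\
&12&24&6&$2,3,13^{(2)},25$&$\B2,\ \B3,\ \B{13},\ 25,\ 2{\cdot}3{\cdot}13$&7\\
&13&24&6&$3^{(2)},4,13,25$&$\B3,\ \B4,\ \B{13},\ 25,\ 3{\cdot}3{\cdot}4$&6\\
&17&12&6&$2^{(2)},13^{(2)}$&$\B2,\ 13,\ 2{\cdot}2{\cdot}13$&6\\
&21&12&6&$3,4,5^{(2)},7$&$3,\ \B4,\ 5,\ 7$&5\\
&24&8&6&$2,3^*,5^{(2)}$&$\B3,\ 2{\cdot}3{\cdot}5$&3\\
&28&6&6&$2^*,3^{(2)},7$&$\B2$&1\\
&33&4&6&$2^{(2)},3^*$&$3,\ 2{\cdot}2{\cdot}3$&2\\
&60&2&6&$2^*,3^*$&none&0\\\hline
3&49&168&42&$7,8,13^{(3)},29^{(3)},43^{(3)}$&$\B1,\ \B{7{\cdot}8},\ \B{8{\cdot}13},\ 7{\cdot}29$&8\\
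&81&72&18&$3,19^{(3)},37^{(3)},73^{(3)}$&$\B1,\ 3{\cdot}19,\ 3{\cdot}37$&7\\
&148&24&6&$2,5,13,25$&$\B1,\ \B{2{\cdot}5},\ \B{2{\cdot}13},\ 2{\cdot}25$&12\\
&169&24&6&$5^{(3)},13$&$\B1$&1\\
&229&12&6&$2,4,7,13$&$\B1,\ \B{2{\cdot}4},\ 2{\cdot}7,\ 2{\cdot}13$&12\\
&257&12&6&$3,5,7$&$\B1$&3\\
&316&6&6&$2,2^*$&$1,\ \B{2{\cdot}2}$&6\\
&321&8&6&$3,3^*$&$3{\cdot}3$&3\\\hline
4&725&120&30&$11^{(2)},16,25,31^{(2)},41^{(2)},61^{(2)},121$&$\B{11},\ \B{16},\ 25,\ \B{31},\ 41,\ \B{61},\ 121$&22\\
&1125&60&30&$5,16,31^{(4)},61^{(4)}$&$5,\ \B{16},\ 31,\ 61$&10\\
&1957&24&6&$3,7$&$\B3,\ \B7$&8\\
&2000&24&30&$4,5^*$&$\B5$&1\\
&2304&16&12&$2,9^*$&$\B9$&1\\
&2777&12&6&$2$&$\B2$&4\\
&3600&10&30&$11^{(4)}$&none&0\\
&3981&8&6&$3^*,5,9$&$\B3$&4\\
&4352&6&12&$2^*,7^{(2)}$&$\B2$&2\\
&4752&6&6&$3,4^*$&$\B4$&2\\
&4913&6&6&$4^{(2)}$&$4$&2\\
&5125&6&30&none&none&0\\
&7056&3&6&$4^*$&$4$&1\\\hline
5&24217&24&6&$5$&$\B1$&5\\
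&36497&12&6&$3,13$&$\B1$&5\\
&38569&12&6&$7,13$&$\B1$&5\\\hline
6&453789&12&42&$7^*$&$7$&1
\end{tabular}
\caption{Commensurability classes of derived surface groups of genus three. Bold entries also occur in genus two, and $c$ is the number of classes in the row.}\label{main}
\end{table}

\begin{theorem}\label{list}
A commensurability class contains a derived arithmetic Fuchsian group of signature $(3;-)$ if and only if $(k,\fD)$ appears in Table \ref{main}, for some real embedding of the field. There are 185 such classes. Those containing a derived group of signature $(2;-)$ are the 110 classes printed in bold.
\end{theorem}

\begin{proof}
By Lemma \ref{fields}, only the fields of Table \ref{main} occur. By Proposition \ref{crit}, every prime of $\fD$ satisfies $N\fp-1\mid\nu$. The fifth column lists all such primes, as found by factoring the rational primes up to $\nu+1$ in $k$. Together with (\ref{split}), this column determines $\lambda(\fD)$ for every candidate $\fD$. The sixth column consists of those products with $\omega(\fD)\equiv n-1\pmod2$ for which $\lambda(\fD)\Phi(\fD)\mid\nu$.

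Only a few products of the right parity satisfy $\Phi(\fD)\mid\nu$ and are excluded by torsion. As triples $(d_k,\fD,\lambda(\fD))$, they are
\begin{gather*}
(24,2,6),\ (24,5,3),\ (28,3,6),\ (28,7,2),\ (33,2,6),\ (60,2,3),\ (60,3,2),\ (257,3{\cdot}7,2),\ (321,1,6),\\
(2000,4,10),\ (2304,2,12),\ (3600,11,6),\ (3981,5,3),\ (3981,9,3),\ (4352,7,4),\ (4752,3,6).
\end{gather*}

A surface group of genus two has a subgroup of genus three. So every class that occurs in genus two is in the table, and by Proposition \ref{crit} these are the entries with $2\lambda(\fD)\Phi(\fD)\mid\nu$.

Finally, a field is isomorphic to $n/|\mathrm{Aut}(k)|$ subfields of $\R$, and $c$ is this number times the number of ideals $\fD$ in the row. The factor is 2 for $d_k=725,4352,4752$. It is $n$ for $d_k=148$, $229$, $257$, $316$, $321$, $1957$, $2777$, $3981$ and for the quintic fields, and it is 1 in the other rows with $c>0$. The totals in degrees $1,\dots,6$ are $8,52,52,57,15,1$. For the bold entries they are $4,26,28,37,15,0$.
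\end{proof}

\begin{remark}
We claim no novelty for the bold entries. They agree with the pairs $(k,\fD)$ in the arXiv version of \cite{M}, except that $(d_k,\fD)=(8,7)$, $(8,9)$, $(13,3)$, $(13,4)$, $(21,4)$ and $(49,8{\cdot}13)$ are missing there. The five quadratic cases can be confirmed from the signatures in \cite{V2}. In the last case $\mu(\Gone)=2$ and $\lambda(\fD)=1$.
\end{remark}

\section{Maximal Orders and Conjugacy Classes}\label{sec:conj}

From now on $g\ge2$ is arbitrary, and the tables are not used. Let $a(g;A)$ be the number of conjugacy classes of surface groups of genus $g$ in the commensurability class of $A$, and let $a^1(g;A)$ be the number of those that are derived. Let $a(g)$ and $a^1(g)$ be the sums of these numbers over all classes. Since $G$ is the commensurator, $a(g;A)$ counts $G$-conjugacy classes of subgroups of $G$ commensurable with $\Gone$. Such a subgroup is derived exactly when it lies in $\Gamma^1_{\cO'}$ for some maximal order $\cO'$ of $A$.

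\subsection{An Exact Formula}

For $\fp\nmid\fD$, let $T_\fp$ be the Bruhat--Tits tree, whose vertices are the maximal orders of $A_\fp\cong M_2(k_\fp)$. Subdivide each edge at its midpoint. A \emph{cell} is a family $\sigma=(\sigma_\fp)_{\fp\nmid\fD}$ in which each $\sigma_\fp$ is a vertex, a midpoint or a half-edge of $T_\fp$, and $\sigma_\fp=\cO_\fp$ for almost all $\fp$. Its dimension is the number of half-edges. The group $G$ acts on the set $X$ of cells, and we regard the maximal orders of $A$ as cells of dimension 0.

Let $\fn$ be the product of the primes at which $\sigma_\fp$ is not a vertex, and let $\fd\mid\fn$ be the product of those at which it is a half-edge. The edges and vertices carrying $\sigma$ define an Eichler order $\cE$ of level $\fn$, and the stabilizer of $\sigma$ is
\[
G_\sigma=\{x\in A^+ : x\cE x^{-1}=\cE,\ \operatorname{ord}_\fp(\operatorname{nrd}x)\text{ is even for all }\fp\mid\fd\}/k^*.
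\]
The reduced norm embeds $G_\sigma/\Gamma^1_{\cE}$ in a group of order at most $2^{\omega(\fn)}|\ker\varphi|$. Also $\mu(\Gamma^1_\cE)=\mu(\Gone)\prod_{\fp\mid\fn}(N\fp+1)$. Hence
\begin{equation}\label{level}
\mu(G_\sigma)\ge\mu(\Gp)\prod_{\fp\mid\fn}\frac{N\fp+1}{2}.
\end{equation}
By strong approximation, there are finitely many $G$-orbits of cells with given $\fn$ and $\fd$, and just one if the narrow class number of $k$ is odd.

\begin{lemma}\label{fixed}
Let $\Gamma<G$ be commensurable with $\Gone$, and let $X^\Gamma$ be the set of cells that it preserves. Then $X^\Gamma$ is the set of cells of a product of finitely many nonempty finite trees. In particular, $\sum_{\sigma\in X^\Gamma}(-1)^{\dim\sigma}=1$.
\end{lemma}

\begin{proof}
Put $\Gamma_1=\Gamma\cap\Gone$. The $R$-span $\cO'$ of its preimage in $\cO^1$ is an order of $A$, since $\Gamma_1$ is non-elementary. An element of norm 1 inverts no edge of $T_\fp$, and it fixes a vertex exactly when it belongs to that maximal order. So the fixed tree of $\Gamma_1$ is spanned by the maximal orders containing $\cO'_\fp$. This tree is finite, and it is the single vertex $\cO_\fp$ for almost all $\fp$.

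The group $\Gamma$ has a finite orbit in $T_\fp$, so it fixes a vertex or a midpoint. Its fixed set in the subdivided tree is therefore a nonempty subtree of the fixed tree of $\Gamma_1$. An element that preserves a half-edge fixes it pointwise, so $X^\Gamma$ is the product of these subtrees. Each of them has Euler characteristic 1.
\end{proof}

For a Fuchsian group $\Lambda$, let $c_g(\Lambda)$ be the number of $\Lambda$-conjugacy classes of its surface subgroups of genus $g$. This depends only on the signature $(h;m_1,\dots,m_r)$. Indeed, with $M=(2g-2)/\mu(\Lambda)$, it is the number of $S_M$-conjugacy classes of transitive tuples of permutations satisfying
\begin{equation}\label{tuples}
\prod_{i=1}^h[u_i,v_i]\prod_{j=1}^r x_j=1,\qquad\text{every cycle of }x_j\text{ has length }m_j.
\end{equation}
It is 0 if $M$ is not an integer. For a cell $\sigma$, let $c^1_g(\sigma)$ be the number of $G_\sigma$-conjugacy classes of surface subgroups of $\Gamma^1_\cE$ of genus $g$.

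\begin{theorem}\label{exact}
For every $A$ and every $g\ge2$,
\[
a(g;A)=\sum_{\sigma\in G\backslash X}(-1)^{\dim\sigma}c_g(G_\sigma),\qquad
a^1(g;A)=\sum_{\sigma\in G\backslash X}(-1)^{\dim\sigma}c^1_g(\sigma).
\]
Only the finitely many orbits with $\prod_{\fp\mid\fn}\frac12(N\fp+1)\le(2g-2)/\mu(\Gp)$ contribute.
\end{theorem}

\begin{proof}
The last statement follows from (\ref{level}). Let $\mathcal S$ be the set of surface groups of genus $g$ in $G$ that are commensurable with $\Gone$, or else the set of those that are derived. We count the $G$-orbits of pairs $(\Gamma,\sigma)$ with $\Gamma\in\mathcal S$ and $\sigma\in X^\Gamma$, giving each orbit the sign $(-1)^{\dim\sigma}$.

A surface subgroup of $G_\sigma$ is derived exactly when it lies in $\Gamma^1_\cE$, because elements of norm 1 invert no edges. So grouping the pairs by the orbit of $\sigma$ gives the right-hand sides.

Now group them by the conjugacy class of $\Gamma$. If $W$ is the normalizer of $\Gamma$ in $G$, the orbits of pairs belonging to this class are the orbits of the finite group $W/\Gamma$ on $X^\Gamma$. By Burnside's lemma, applied in each dimension, their signed number is
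\[
\frac1{[W:\Gamma]}\sum_{x\in W/\Gamma}\ \sum_{\sigma\in X^{\langle\Gamma,x\rangle}}(-1)^{\dim\sigma}.
\]
Each inner sum equals 1, by Lemma \ref{fixed} applied to $\langle\Gamma,x\rangle$. So each conjugacy class in $\mathcal S$ is counted exactly once.
\end{proof}

\subsection{Surface Subgroups of a Fixed Group}

Let $s_g(\Lambda)$ be the number of surface subgroups of genus $g$ in $\Lambda$. For $\theta>0$, put
\[
F_\theta(g)=\Bigl(\frac{2g-2}{e\theta}\Bigr)^{2g-2}.
\]

\begin{proposition}\label{sub}
Fix $\Lambda$ of signature $(h;m_1,\dots,m_r)$, and write $\mu=\mu(\Lambda)$ and $M=(2g-2)/\mu$. As $g\to\infty$ through the values with $s_g(\Lambda)>0$,
\[
\frac{s_g(\Lambda)}{M}=2(2\pi M)^{h-1}\sqrt{m_1\cdots m_r}\;F_\mu(g)\bigl(1+O(1/g)\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{eek}, the indices of surface subgroups are the multiples of a single integer $M_0$, and $w=M_0\mu$ is a positive even integer. Let $M!\,B(M)$ be the number of all solutions of (\ref{tuples}) in $S_M$. The number of transitive solutions is $(M-1)!\,s_g(\Lambda)$. Every orbit of a solution has size divisible by $M_0$, so $B(M)=0$ unless $M_0\mid M$.

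Assume that $M_0\mid M$, and let $C_j$ be the conjugacy class prescribed for $x_j$. The Frobenius formula gives
\[
B(M)=(M!)^{2h-2}\prod_{j}|C_j|\cdot\sum_{\alpha\vdash M}\frac{\prod_j\chi_\alpha(C_j)}{\chi_\alpha(1)^{2h-2+r}} .
\]
Stirling's formula gives $|C_j|=\sqrt{m_j}\,(M/e)^{M(1-1/m_j)}(1+O(1/M))$. So the factor in front of the sum is $(2\pi M)^{h-1}\sqrt{m_1\cdots m_r}\,F_\mu(g)(1+O(1/M))$.

We claim that the sum is $2+O(1/M)$. We use the bound of Fomin and Lulov \cite{FL} and an estimate for character degrees, both in the form given in \cite[Theorem 4.4 and Proposition 4.2]{G}:
\[
|\chi_\alpha(C_j)|=O\bigl(M^{1/2}\chi_\alpha(1)^{1/m_j}\bigr),\qquad
\sum_{\alpha_1,\alpha_1'\le M-J}\chi_\alpha(1)^{-t}=O(M^{-Jt}).
\]
Here $t>0$ and $J\ge1$ are fixed, and $\alpha'$ is the conjugate partition. Take $t=\mu$ and $J\ge(r/2+1)/\mu$. Then the partitions with $\alpha_1,\alpha_1'\le M-J$ contribute $O(M^{r/2-J\mu})=O(1/M)$.

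Boundedly many partitions remain. The trivial character contributes 1. So does the sign character, because $\sum_j(M-M/m_j)\equiv M\mu\equiv0\pmod 2$. For the others we may transpose and assume that $\alpha_1=M-\ell$ with $1\le\ell<J$. Then $\chi_\alpha(1)\asymp M^\ell$. Moreover, $\chi_\alpha$ is a fixed polynomial in the cycle counts, of degree $\ell$ when the number of $m$-cycles is given degree $m$ (\cite[I.7]{Mac}). Hence $\chi_\alpha(C_j)=O(M^{\lfloor\ell/m_j\rfloor})$, and the term is $O(M^E)$ with
\[
E=\sum_j\lfloor\ell/m_j\rfloor-\ell(2h-2+r)\le-\ell\mu<0 .
\]
Since $E$ is an integer, $E\le-1$. This proves the claim.

It remains to discard the intransitive solutions. Write $M=M_0q$. Their contribution to $B(M)$ is at most $\sum_{0<b<q}B(M_0b)B(M_0(q-b))$. We have shown that $B(M_0b)=O(b^{h-1}(M_0b/e)^{wb})$ for all $b\ge1$, with a matching lower bound for large $b$. The proportion of intransitive solutions is therefore at most a constant times
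\[
\sum_{1\le b\le q/2}b^{h}(b/q)^{wb}\le q^{-2}\sum_{b\ge1}b^{h+2}4^{1-b}=O(q^{-2}).\qedhere
\]
\end{proof}

\subsection{Asymptotic Formulas}

We need two results of Belolipetsky, Gelander, Lubotzky and Shalev \cite[Theorems 1.7 and 1.6]{BGLS}.
\begin{enumerate}
\item[(I)] There is an absolute constant $c_0$ such that every Fuchsian group $\Lambda$ has at most $(c_0M)^{\mu(\Lambda)M}$ subgroups of index at most $M$, for every $M\ge1$.
\item[(II)] For each $\epsilon>0$ there is a $\beta$ such that, for large $x$, there are at most $x^{\beta(\log x)^\epsilon}$ conjugacy classes of maximal cocompact arithmetic lattices of covolume at most $x$ in $PGL_2(\R)$.
\end{enumerate}
A maximal lattice of $PSL_2(\R)$ is the orientation-preserving part of a maximal lattice of $PGL_2(\R)$, and a $PGL_2(\R)$-conjugacy class splits into at most two conjugacy classes. So by (II), there are $e^{o(g)}$ conjugacy classes of maximal arithmetic Fuchsian groups with $\mu\le2g-2$.

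\begin{lemma}\label{uniform}
For each $\theta>0$ there is a constant $C$ such that $s_g(\Lambda)\le Cg^CF_\theta(g)$ for all $g\ge2$ and all arithmetic $\Lambda$ with $\mu(\Lambda)\ge\theta$.
\end{lemma}

\begin{proof}
If $\mu(\Lambda)\ge ec_0\theta$, then (I) gives $s_g(\Lambda)\le F_\theta(g)$. The other groups fall into finitely many conjugacy classes, and Proposition \ref{sub} applies to each of them.
\end{proof}

Call a surface group $\Gamma<\Gp$ \emph{generic} if $X^\Gamma=\{\cO\}$ and $\Gamma$ is its own normalizer in $\Gp$.

\begin{lemma}\label{generic}
Fix $\Lambda=\Gone$ or $\Lambda=\Gp$, and let $g\to\infty$ with $s_g(\Lambda)>0$. The proportion of surface subgroups of $\Lambda$ of genus $g$ that are not generic is $O(2^{-g})$. With $M=(2g-2)/\mu(\Lambda)$, these subgroups, generic or not, fall into
\[
\frac{s_g(\Lambda)}{M\,[\Gp:\Lambda]}\bigl(1+O(g2^{-g})\bigr)
\]
conjugacy classes in $PSL_2(\R)$.
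\end{lemma}

\begin{proof}
Here $C$ denotes constants depending only on $\Lambda$, and $\mu=\mu(\Lambda)$. Suppose that $X^\Gamma\ne\{\cO\}$. By Lemma \ref{fixed}, $\Gamma$ fixes a half-edge at some $\cO_\fp$, and hence a neighbor of $\cO_\fp$. By strong approximation, $\Lambda$ is transitive on these neighbors. So $\Gamma$ lies in a subgroup of index $N\fp+1$, where $3\le N\fp+1\le M$. There are at most $nM^2$ such stabilizers. By Lemma \ref{uniform}, they contain at most
\[
Cg^CF_{3\mu}(g)=Cg^C9^{1-g}F_\mu(g)
\]
surface groups of genus $g$ in all.

Suppose instead that $\Gamma$ is not its own normalizer. Then it is normal of prime index $p$ in some $\Gamma'<\Gp$. Since $\mu(\Gamma')=(2g-2)/p\le g-1$, (I) shows that there are at most $(Cg)^{g}$ choices for $\Gamma'$, and $\Gamma'$ determines $p$. By its standard presentation, $\Gamma'$ is generated by at most $2\mu(\Gamma')+4$ elements. So it has at most $p^{4(g-1)/p+4}\le C^g$ normal subgroups of index $p$, where we use $p\le 84(g-1)$. This case therefore gives at most $(Cg)^g$ groups. Comparing both bounds with Proposition \ref{sub} proves the first statement.

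An element of $PSL_2(\R)$ that conjugates one generic group to another lies in $G$. It fixes $\cO$, which is the only fixed cell of either group, so it lies in $\Gp$. Since $\Lambda$ is normal in $\Gp$, the generic subgroups of $\Lambda$ of genus $g$ fall into conjugacy classes of size exactly $[\Gp:\Gamma]=M[\Gp:\Lambda]$. The other subgroups add at most $O(2^{-g}s_g(\Lambda))$ classes.
\end{proof}

\begin{theorem}\label{asymp}
The following hold as $g\to\infty$.
\begin{enumerate}
\item[(i)] Fix $A$, let $\Gone$ have signature $(h;m_1,\dots,m_r)$, and put $M=(2g-2)/\mu(\Gone)$. If $M$ is an integer divisible by $\lambda(\fD)$, then
\[
a^1(g;A)=2^{1-\omega(\fD)}(2\pi M)^{h-1}\sqrt{m_1\cdots m_r}\,\Bigl(\frac Me\Bigr)^{2g-2}\bigl(1+O(1/g)\bigr).
\]
Otherwise $a^1(g;A)=0$.
\item[(ii)] Both $a(g)$ and $a^1(g)$ are equal to
\[
\frac{1}{2\pi\sqrt{42}\,(g-1)}\Bigl(\frac{84(g-1)}{e}\Bigr)^{2g-2}\bigl(1+O(1/g)\bigr).
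\]
\item[(iii)] Among the conjugacy classes of arithmetic surface groups of genus $g$, the proportion having no representative in the $(2,3,7)$ triangle group is $\sqrt{7/2}\,(4/7)^{2g-2}(1+O(1/g))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The vanishing is Proposition \ref{crit}. Each derived group in the class is conjugate into some $\Gone$, where $\cO$ runs over the finitely many $G$-conjugacy classes of maximal orders. A generic group determines the class of $\cO$, and all the groups $\Gone$ have the same signature. So Lemma \ref{generic} gives
\[
a^1(g;A)=\frac{s_g(\Gone)}{M}\sum_{\cO}\frac1{[\Gp:\Gone]}\,\bigl(1+O(g2^{-g})\bigr).
\]
Now apply Lemma \ref{mass} and Proposition \ref{sub}.

(ii) and (iii). Let $\Delta_7$ and $\Delta_8$ be the triangle groups of signatures $(0;2,3,7)$ and $(0;2,3,8)$. They have $\mu=1/42$ and $\mu=1/24$. Every Fuchsian group not conjugate to one of them has $\mu\ge1/20$. By \cite{T1}, $\Delta_7=\Gone=\Gp$ for $k=\Q(\cos\frac\pi7)$ and $\fD=1$, while $\Delta_8=\Gp$ for $k=\Q(\sqrt2)$ and $\fD=(\sqrt2)$. In particular, the two groups lie in different commensurability classes, and all subgroups of finite index in $\Delta_7$ are derived.

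By Lemma \ref{eek}, both groups contain surface groups of every genus. By Lemma \ref{generic} and Proposition \ref{sub}, the numbers of conjugacy classes of genus $g$ represented in $\Delta_7$ and in $\Delta_8$ are, respectively,
\begin{equation}\label{two}
\frac{F_{1/42}(g)}{2\pi\sqrt{42}\,(g-1)}\bigl(1+O(1/g)\bigr)\qquad\text{and}\qquad
\frac{F_{1/24}(g)}{\pi\sqrt{48}\,(g-1)}\bigl(1+O(1/g)\bigr).
\end{equation}
Every other arithmetic surface group of genus $g$ lies in a maximal arithmetic group with $1/20\le\mu\le2g-2$. By (II) and Lemma \ref{uniform}, these account for at most
\[
e^{o(g)}F_{1/20}(g)=e^{o(g)}(5/6)^{2g-2}F_{1/24}(g)
\]
classes, which is exponentially smaller than the second number in (\ref{two}). The second number divided by the first is $\sqrt{7/2}\,(4/7)^{2g-2}(1+O(1/g))$. Both statements follow.
\end{proof}

\section{Examples}

We begin with the groups that show Theorem \ref{degree} to be sharp.

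\begin{example}\label{sextic}
Let $k=\Q(\cos\frac{2\pi}{21})$, so that $n=6$, $d_k=453789$ and $\lambda_k=42$. There is one prime above each of 7, 3 and 2, with norms 7, 27 and 64. Every other prime has norm congruent to $\pm1$ modulo 42, and there are at most six primes of each norm. Hence $1<\zeta_k(2)<1.04$. Since $4d_k^{3/2}/(4\pi^2)^6=0.3229\ldots$, the integer $42\mu_k$ lies between $13.5$ and $14.2$. So $\mu_k=1/3$.

Take $\fD$ to be the prime above 7. It splits in $K_3=K_7=\Q(\zeta_{21})$ and is inert in $K_2$. Thus $\mu(\Gone)=2$ and $\lambda(\fD)=2$, and $\Gone$ has a surface subgroup of genus 3. Its subgroups give genus 5 and genus 7.

For genus 4, take the sextic field of discriminant $592661$, defined by $x^6-x^5-5x^4+4x^3+5x^2-2x-1$. The root $-2$ modulo 7 gives a prime $\fD$ of norm 7, for which $\mu(\Gone)=3$ and $\lambda(\fD)=2$. For genus 6, take the sextic field of discriminant $810448$, which is the Galois closure of the cubic field of discriminant 148. Its prime $\fD$ above 2 has norm 4, and $\mu(\Gone)=5/2$ and $\lambda(\fD)=2$. Proposition \ref{crit} applies in both cases.
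\end{example}

The next example is the only one in genus three that falls under case (c) of Lemma \ref{small}.

\begin{example}
Let $k=\Q(\sqrt3,\sqrt7)$, with $d_k=7056$. Factoring $\zeta_k$ over the three quadratic subfields gives $\zeta_k(-1)=144\cdot\frac16\cdot\frac13\cdot\frac23=\frac{16}3$, so $\mu_k=4/3$. Let $\fD$ be the prime above 2, which has norm 4. It splits in $K_3$ by (\ref{split}). It splits in $K_2$ because $\sqrt7\in k$ and $-7$ is a square in $\Q_2$. Thus $\Gone$ is torsion-free with $\mu(\Gone)=4$, and is itself a surface group of genus three.
\end{example}

\begin{example}
For $k=\Q$ and $\fD=6$, the group $\Gone$ has signature $(0;2,2,3,3)$, and $M=6(g-1)$. Every genus occurs, and Theorem \ref{asymp}(i) gives
\[
a^1(g;A)=\frac1{4\pi(g-1)}\Bigl(\frac{6(g-1)}e\Bigr)^{2g-2}\bigl(1+O(1/g)\bigr).
\]
\end{example}

\end{document}
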